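# The cones of $g$-vectors do not determine the partial order on support $\tau$-tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demonet, Iyama and Jasso showed that the partial order on the support $\tau$-tilting modules of a $\tau$-tilting finite algebra is determined by the cones of $g$-vectors. They conjectured that this holds for every finite dimensional algebra. We disprove the conjecture over every field. We give two algebras of dimension 16 with three simple modules which have the same cones, whose union is dense, and the same Hasse quiver. Their posets of support $\tau$-tilting modules are not isomorphic, and neither are their lattices of torsion classes. We also show that the conjecture holds for algebras with at most two simple modules.

## 1. Introduction

Let $A$ be a finite dimensional algebra over a field $K$ with $n$ simple modules. By [AIR], the basic support $\tau$-tilting $A$-modules correspond bijectively to the functorially finite torsion classes and to the basic two-term silting complexes. They form a poset $\operatorname{s\tau-tilt}A$. The $g$-vectors of the summands of a two-term silting complex $T$ span a cone $C(T)\subset\mathbb R^n$. These cones and their faces form a fan $\Sigma(A)$, the *$g$-fan* of $A$.

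The $g$-fan determines the Hasse quiver of $\operatorname{s\tau-tilt}A$ [DIJ, Thm. 6.12]. It therefore determines the poset when $A$ is $\tau$-tilting finite. An infinite poset need not be recoverable from its Hasse quiver, and Demonet, Iyama and Jasso conjectured that the cones supply the missing information. In precise form, their conjecture reads as follows.

**Conjecture 1.1** ([DIJ, Conj. 6.14]). If $\Sigma(A)=\Sigma(B)$ as fans in $\mathbb R^n$, then the bijection $\operatorname{s\tau-tilt}A\to\operatorname{s\tau-tilt}B$ which matches equal cones is an isomorphism of posets.

The $g$-fan has since become a basic invariant of an algebra, see [BST, AHIKM]. Our main result is that Conjecture 1.1 is false, even if one only asks for an abstract isomorphism. Let $Q$ be the quiver
$$3\ \overset{a}{\underset{b}{\rightrightarrows}}\ 2\ \xrightarrow{\ c\ }\ 1\ \circlearrowleft x ,$$
and put
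$$\Lambda_1:=KQ/(x^4,\ bc-acx),\qquad \Lambda_2:=KQ/(x^4,\ bc-acx^2).$$

**Theorem 1.2** (see Theorems 4.1, 5.1 and 5.2). *Let $K$ be any field. Then the following statements hold.*

(a) *We have $\Sigma(\Lambda_1)=\Sigma(\Lambda_2)$, and the union of the cones is dense in $\mathbb R^3$. In particular, the two algebras have the same Hasse quiver.*

(b) *Under the resulting bijection, $T\ge U$ over $\Lambda_2$ implies $T\ge U$ over $\Lambda_1$. The converse fails for infinitely many pairs.*

(c) *The posets $\operatorname{s\tau-tilt}\Lambda_1$ and $\operatorname{s\tau-tilt}\Lambda_2$ are not isomorphic. The lattices of torsion classes of $\Lambda_1$ and $\Lambda_2$ are not isomorphic.*

The two algebras belong to a family indexed by a four-dimensional commutative algebra $L$ and an element $\alpha\in L$. All members of the family have the same $g$-fan, whereas the partial order detects whether $\alpha$ generates $L$. Taking for $L$ a field, we also obtain counterexamples of global dimension at most two, for instance over $\mathbb Q$ and over every finite field.

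The difference between $\Lambda_1$ and $\Lambda_2$ is visible in their wall-and-chamber structures. For a $\tau$-tilting finite algebra this structure is determined by the $g$-vectors [BST]. Our example shows that density of the fan is not enough for this.

**Theorem 1.3** (see Theorem 5.3). *There is a non-empty open subset of a plane in $\mathbb R^3$ which lies in a wall of $\Lambda_2$, but meets the walls of $\Lambda_1$ only in a subset of measure zero.*

The counterexample has the least possible number of simple modules.

**Theorem 1.4** (see Theorem 6.1). *Conjecture 1.1 holds for algebras with at most two simple modules. For an arbitrary algebra $A$, the $g$-fan decides whether $T\ge U$ as soon as the Hasse quiver has a path from $A$ to $T$ or a path from $U$ to $A[1]$.*

Taking products with copies of $K$, we conclude that Conjecture 1.1 holds for a given $n$ if and only if $n\le 2$.

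We use several earlier ideas. When $L=K[\alpha]$ is a field, the algebras in our family are canonical algebras and squids in the sense of Ringel [Rin], of tubular type (see [Ku]). The replacement of a field extension by a truncated polynomial ring follows Geiss, Leclerc and Schröer [GLS]. The mutations in Section 3 are modelled on those of Bondal and Polishchuk [BP] for strong exceptional collections. Determining all silting complexes from a dense family of cones is the method of [DIJ, §6.3]. The closest phenomenon known to us is the central wall by which two scattering diagrams for the Markov quiver differ [Mo, CMQ].

This article does not settle the other main open problems about $\tau$-tilting infinite algebras, namely Demonet's lattice point conjecture and the second brick-Brauer–Thrall conjecture. See [MP] for recent progress on them.

**Conventions.** Modules are finite dimensional right modules, and paths are composed from left to right. The suspension functor is denoted by $[1]$. For a primitive idempotent $e_i$ we write $P_i=e_iA$, so that $\operatorname{Hom}_A(P_i,P_j)=e_jAe_i$. The classes $[P_i]$ identify $K_0(\operatorname{proj}A)\otimes\mathbb R$ with $\mathbb R^n$. For $g\in\mathbb R^n$ and a module $Z$ we put $\langle g,Z\rangle:=\sum_i g_i\dim_K Ze_i$.

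## 2. Preliminaries

### 2.1. Silting objects and their cones

Let $\mathcal K:=\mathsf K^{\mathrm b}(\operatorname{proj}A)$. An object $S\in\mathcal K$ is *presilting* if $\operatorname{Hom}(S,S[m])=0$ for all $m>0$, and *silting* if in addition it generates $\mathcal K$ as a thick subcategory. Silting objects are assumed to be basic. They are partially ordered by $S\ge T$ if $\operatorname{Hom}(S,T[m])=0$ for all $m>0$ [AI].

A silting object $T$ is *two-term with respect to $S$* if $S\ge T\ge S[1]$. Equivalently, there is a triangle
$$S^1\to S^0\to T\to S^1[1]\qquad(S^0,S^1\in\operatorname{add}S).\tag{2.1}$$
For $S=A$ we just say *two-term*. We identify the poset of two-term silting complexes with $\operatorname{s\tau-tilt}A$. The classes of the indecomposable summands of a silting object $T$ form a basis of $K_0(\mathcal K)$. We write $C(T)$ for the cone they span and $C(T)^\circ$ for its interior.

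We need the following results, which hold over any field.

**Theorem 2.1** ([DIJ, Prop. 6.3, Thm. 6.5, Cor. 6.7, Thm. 6.12, Thm. 3.1, Ex. 3.5]).

(a) *If the first morphism in (2.1) is radical, then $S^0$ and $S^1$ have no non-zero common summand.*

(b) *A two-term presilting complex is determined up to isomorphism by its class in $K_0(\mathcal K)$.*

(c) *The cones of distinct two-term silting complexes meet only in their boundaries.*

(d) *The Hasse quiver of $\operatorname{s\tau-tilt}A$ is determined by $\Sigma(A)$. Two vertices are joined by an arrow precisely when they differ in one indecomposable summand, and every vertex has $n$ neighbours.*

(e) *In the lattice of all torsion classes, the elements covering or covered by a functorially finite torsion class are precisely its $n$ neighbours in this Hasse quiver.*

The next observation lets us change the reference object $S$.

**Lemma 2.2.** *Let $S=X\oplus U$ and $S'=X'\oplus U$ be silting objects, with $X$ and $X'$ indecomposable and $S\ge S'\ge S[1]$. Let $T$ be a silting object and $\theta\in C(T)$.*

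(a) *Suppose that $T$ is two-term with respect to $S'$, and that the coefficient of $[X']$ in $\theta$ is positive in the basis given by $S'$. Then $T$ is two-term with respect to $S$.*

(b) *Suppose that $T$ is two-term with respect to $S$, and that the coefficient of $[X]$ in $\theta$ is negative in the basis given by $S$. Then $T$ is two-term with respect to $S'$.*

*Proof.* (a) Take a triangle (2.1) with terms $S^0,S^1\in\operatorname{add}S'$ and radical first morphism. It is the direct sum of such triangles for the indecomposable summands of $T$. Hence the assumption on $\theta$ shows that $X'$ is a summand of $S^0$, and Theorem 2.1(a) gives $S^1\in\operatorname{add}U$. For $m\ge2$ we have $\operatorname{Hom}(S^0,S[m])=0$, since $S'\ge S[1]$, and $\operatorname{Hom}(S^1[1],S[m])=0$, since $S^1\in\operatorname{add}S$. Thus $T\ge S[1]$. Moreover $S\ge S'\ge T$.

(b) In the same way we get a triangle (2.1) with $S^0\in\operatorname{add}U$ and $S^1\in\operatorname{add}S$. For $m>0$ we have $\operatorname{Hom}(S',S^0[m])=0$ and $\operatorname{Hom}(S',S^1[m+1])=0$. Thus $S'\ge T\ge S[1]\ge S'[1]$. ∎

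### 2.2. Torsion pairs

A two-term silting complex $T$ gives a torsion pair
$$\mathcal T_T=\{Z\mid \operatorname{Hom}(T,Z[1])=0\},\qquad \mathcal F_T=\{Z\mid \operatorname{Hom}(T,Z)=0\}$$
in $\operatorname{mod}A$, where morphisms are taken in the derived category [HKM]. We have $T\ge U$ if and only if $\mathcal T_T\supseteq\mathcal T_U$ [AIR]. Therefore
$$T\ge U\iff \mathcal T_U\cap\mathcal F_T=0.\tag{2.2}$$
For a two-term complex $X$ we have $\langle[X],Z\rangle=\dim\operatorname{Hom}(X,Z)-\dim\operatorname{Hom}(X,Z[1])$. It follows that for $\theta\in C(T)^\circ$ and $Z\neq0$,
$$Z\in\mathcal T_T\ \Rightarrow\ \langle\theta,Z\rangle>0,\qquad\qquad Z\in\mathcal F_T\ \Rightarrow\ \langle\theta,Z\rangle<0.\tag{2.3}$$

## 3. A class of tilting objects closed under mutation

**Definition 3.1.** Let $L$ be a commutative local $K$-algebra of dimension 4, and let $\alpha\in L\setminus K$. The pair $(L,\alpha)$ is *admissible* if there is a linear form $t\colon L\to K$ such that the pairing $(u,v)\mapsto t(uv)$ is non-degenerate and
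$$t(1)=t(\alpha)=t(\alpha^2)=0.$$

For an admissible pair, the subspace $V:=K+K\alpha$ is its own orthogonal complement. We define three algebras
$$A_1=\begin{pmatrix}L&0&0\\L&K&0\\L&V&K\end{pmatrix},\qquad A_2=\begin{pmatrix}K&0&0\\L&L&0\\L/V&L&K\end{pmatrix},\qquad A_3=\begin{pmatrix}K&0&0\\V&K&0\\L&L&L\end{pmatrix},$$
in which all products are induced by the multiplication of $L$. We write $A_k(L,\alpha)$ when the pair matters. Reversing the order of the three idempotents gives $A_k^{\mathrm{op}}\cong A_{4-k}$.

**Example 3.2.** (a) Let $L=K[x]/(x^4)$, and let $t$ take the coefficient of $x^3$. Then $(L,x)$ and $(L,x^2)$ are admissible, and $A_1(L,x^j)=\Lambda_j$ for $j=1,2$.

(b) If $L$ is a field, then every non-zero linear form gives a non-degenerate pairing. Hence $(L,\alpha)$ is admissible for all $\alpha\notin K$. The algebras $A_k$ then have global dimension at most two.

Fix an admissible pair, and let $\mathcal K$ be the homotopy category $\mathsf K^{\mathrm b}(\operatorname{proj}A)$ of one of the three algebras. A triple $E=(E_1,E_2,E_3)$ of objects of $\mathcal K$ is *standard of type $k$* if the following two conditions hold.

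- The direct sum, also denoted by $E$, is silting, and $\operatorname{Hom}(E,E[m])=0$ for all $m\ne0$.
- There is an isomorphism $\operatorname{End}(E)\cong A_k$ sending the projection onto $E_i$ to $e_i$.

For example, $(P_1,P_2,P_3)$ is standard. The *weight* $w(E_i)$ is $2$ if $\operatorname{End}(E_i)\cong L$, and $1$ if $\operatorname{End}(E_i)=K$.

The main result of this section is that standard triples can be mutated indefinitely, by rules which do not involve $L$ or $\alpha$.

**Proposition 3.3.** *Let $E$ be a standard triple and $i\in\{1,2\}$.*

(a) *There is a triangle $E_i\to E_{i+1}^{\,r}\to C\to E_i[1]$, with $r=2w(E_i)/w(E_{i+1})$, such that replacing $(E_i,E_{i+1})$ by $(E_{i+1},C)$ gives a standard triple $\lambda_iE$. Moreover $w(C)=w(E_i)$.*

(b) *There is a triangle $C'\to E_i^{\,r'}\to E_{i+1}\to C'[1]$, with $r'=2w(E_{i+1})/w(E_i)$, such that replacing $(E_i,E_{i+1})$ by $(C',E_i)$ gives a standard triple $\rho_iE$. Moreover $w(C')=w(E_{i+1})$.*

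The triangles show that
$$E\ge\lambda_iE\ge E[1],\qquad \rho_iE\ge E\ge(\rho_iE)[1].$$
Since the new triples are standard, the morphisms $E_i\to E_{i+1}^{\,r}$ and $E_i^{\,r'}\to E_{i+1}$ are a minimal left $(\operatorname{add}E_{i+1})$-approximation and a minimal right $(\operatorname{add}E_i)$-approximation respectively.

*Proof.* (i) We prove (a) for $i=1$. Put $D:=\operatorname{End}(E_2)$ and $U:=\operatorname{Hom}(E_1,E_2)$. In each of the three types, $U$ is a free $D$-module of rank $r$. Let $U^\vee:=\operatorname{Hom}_D(U,D)$, and let $C$ be the cone of the canonical morphism
$$f\colon E_1\to U^\vee\otimes_DE_2\cong E_2^{\,r}.$$
The map $\operatorname{Hom}(f,E_2)$ is bijective. The map $\operatorname{Hom}(f,E_3)$ is the composition map
$$\mu\colon\operatorname{Hom}(E_2,E_3)\otimes_DU\to\operatorname{Hom}(E_1,E_3),$$
which is surjective in each type.

The long exact sequences now show that $\operatorname{Hom}(C,E_2[m])$ and $\operatorname{Hom}(E_3,C[m])$ vanish for all $m$. They also show that $\operatorname{Hom}(E_2,C[m])$ and $\operatorname{Hom}(C,E_3[m])$ vanish for $m\ne0$, and that
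$$\operatorname{Hom}(E_2,C)=U^\vee,\qquad\operatorname{Hom}(C,E_3)=\operatorname{Ker}\mu .$$
Since $\operatorname{Hom}(C,E_2[m])=0=\operatorname{Hom}(E_2,E_1[m])$ for all $m$, the morphism $C\to E_1[1]$ induces isomorphisms
$$\operatorname{Hom}(C,C[m])\cong\operatorname{Hom}(C,E_1[m+1])\cong\operatorname{Hom}(E_1,E_1[m]).$$
Hence $E_2\oplus C\oplus E_3$ is silting and has no self-extensions in non-zero degrees. Moreover $\operatorname{End}(C)\cong\operatorname{End}(E_1)$, and this algebra acts on $U^\vee$ and on $\operatorname{Ker}\mu$ through its action on $U$. The composite of $\varphi\in U^\vee$ with $\sum g\otimes u\in\operatorname{Ker}\mu$ is $\sum g\,\varphi(u)\in\operatorname{Hom}(E_2,E_3)$. It remains to identify the resulting algebra.

*Type 3.* Here $U=V$, and $\mu\colon L\otimes_KV\to L$ is the multiplication. Its kernel is the free $L$-module generated by $\alpha\otimes1-1\otimes\alpha$. The composite of $\varphi\in V^\vee$ with this generator is $\varphi(1)\alpha-\varphi(\alpha)$, and this formula defines an isomorphism $V^\vee\to V$. So $(E_2,C,E_3)$ has type 3.

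*Type 2.* Here $D=U=L$, and $\mu$ is the projection $L\to L/V$. Thus $U^\vee=L$ and $\operatorname{Ker}\mu=V$, and composition is multiplication in $L$. So $(E_2,C,E_3)$ has type 1.

*Type 1.* Here $D=K$ and $U=L$, and $\mu\colon V\otimes_KL\to L$ is the multiplication. Identify $\operatorname{Ker}\mu$ with $L$ by $l\mapsto\alpha\otimes l-1\otimes\alpha l$. Identify $U^\vee$ with $L$ by $l'\mapsto t(l'\,\cdot\,)$. Both identifications are $L$-linear. The composite of $l'$ and $l$ is $\psi(ll')$, where
$$\psi\colon L\to V,\qquad\psi(u)=t(u)\alpha-t(\alpha u).$$
The kernel of $\psi$ is the orthogonal complement of $V$, which is $V$. Hence $\psi$ induces an isomorphism $L/V\to V=\operatorname{Hom}(E_2,E_3)$. So $(E_2,C,E_3)$ has type 2.

(ii) We prove (b) for $i=1$. Let $E$ have type $k$. By (i), $\lambda_1$ permutes the three types. Thus there is $k'$ such that the triple $\lambda_1(P_1,P_2,P_3)$ over $A_{k'}$ has type $k$. By Rickard's theorem [Ric], a standard triple of type $k$ is the image of the projective $A_k$-modules under a triangle equivalence. Hence there is a triangle equivalence $\mathsf K^{\mathrm b}(\operatorname{proj}A_{k'})\to\mathcal K$ taking $\lambda_1(P_1,P_2,P_3)$ to $E$. The image of $(P_1,P_2,P_3)$ is the required triple $\rho_1E$.

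(iii) The duality $\operatorname{Hom}_A(-,A)$, followed by reversal of the order, takes standard triples of type $k$ to standard triples of type $4-k$. It turns (a) and (b) for $i=1$ into (b) and (a) for $i=2$. ∎

## 4. The $g$-fan

The aim of this section is to prove the following result.

**Theorem 4.1.** *Fix $k\in\{1,2,3\}$. The fan $\Sigma(A_k(L,\alpha))$ in $\mathbb R^3$ is the same for all fields $K$ and all admissible pairs $(L,\alpha)$. The union of its cones is dense in $\mathbb R^3$.*

We construct the cones by a Euclidean algorithm. For $i\in\{1,2\}$ we consider the following *moves* on $\theta\in\mathbb R^3$. Each is allowed only under the stated condition and leaves the remaining coordinate unchanged:
$$\begin{aligned}
\lambda_i&\colon(\theta_i,\theta_{i+1})\mapsto(\theta_{i+1}+2\theta_i,\ -\theta_i)&&\text{if }\theta_i<0,\\
\rho_i&\colon(\theta_i,\theta_{i+1})\mapsto(-\theta_{i+1},\ \theta_i+2\theta_{i+1})&&\text{if }\theta_{i+1}>0.
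\end{aligned}$$
For $0\le j\le3$ let
$$O_j:=\{\theta\mid\theta_i\ge0\text{ for }i\le j,\ \ \theta_i\le0\text{ for }i>j\}.$$
We call $\theta$ *reducible* if a finite, possibly empty, sequence of moves takes it into some $O_j$.

Given a standard triple $E$, the *$E$-coordinates* on $K_0(\mathcal K)\otimes\mathbb R$ are those with respect to the basis $[E_i]/w(E_i)$, $i=1,2,3$.

**Lemma 4.2.** *Suppose that a sequence of moves takes $\theta$ into $O_j$, and let $\phi\in\mathrm{GL}_3(\mathbb Z)$ be the composite of the corresponding linear maps. Then, for every standard triple $E$, there is a silting object $T$ which is two-term with respect to $E$ and whose cone in $E$-coordinates is $\phi^{-1}(O_j)$.*

*Proof.* We use induction on the number of moves. If there are none, take
$$T=E_1\oplus\dots\oplus E_j\oplus E_{j+1}[1]\oplus\dots\oplus E_3[1].$$
This object is silting because $\operatorname{Hom}(E_l,E_i)=0$ for $l>i$.

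Suppose that the first move is $\lambda_i$. By Proposition 3.3(a),
$$\frac{[C]}{w(C)}=2\,\frac{[E_{i+1}]}{w(E_{i+1})}-\frac{[E_i]}{w(E_i)}.$$
Thus the move converts $E$-coordinates into $\lambda_iE$-coordinates. By induction, the required cone is the cone of a silting object $T$ which is two-term with respect to $\lambda_iE$. This cone contains $\theta$, whose coordinate at $C$ is $-\theta_i>0$. By Lemma 2.2(a), $T$ is two-term with respect to $E$.

Similarly, the move $\rho_i$ converts $E$-coordinates into $\rho_iE$-coordinates, and the coordinate of $\theta$ at $C'$ is $-\theta_{i+1}<0$. In this case we apply Lemma 2.2(b) with $S=\rho_iE$ and $S'=E$. ∎

**Lemma 4.3.** *The reducible vectors are dense in $\mathbb R^3$.*

*Proof.* Let $G$ be the closure of the set of reducible vectors. It is stable under positive scalars. Each move is a linear isomorphism restricted to an open half-space. Hence, if a move takes $\theta$ to a vector in $G$, then $\theta\in G$.

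The positive multiples of vectors with three odd integer coordinates are dense in $\mathbb R^3$. It therefore suffices to show that every such vector $\theta$ lies in $G$. Moves preserve oddness of the coordinates, and we argue by induction on $\sum_i|\theta_i|$.

We may assume that $\theta$ lies in no $O_j$. As no coordinate is zero, there is $i$ such that $(\theta_i,\theta_{i+1})=(-p,q)$ with $p,q>0$. If $q>p$, then $\lambda_i$ replaces this pair by $(q-2p,p)$, and $|q-2p|<q$. If $q<p$, then $\rho_i$ replaces it by $(-q,2q-p)$, and $|2q-p|<p$. In both cases the induction hypothesis applies.

Suppose that $p=q$ and $i=1$. For every integer $m\ge1$ and every $s\in\mathbb R$, applying $\lambda_1$ $m$ times takes $(-m,m+1,s)$ to $(0,1,s)\in O_2\cup O_3$. So $(-m,m+1,s)$ is reducible. The vector $\theta=(-p,p,\theta_3)$ is a limit of positive multiples of such vectors, and hence lies in $G$.

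Suppose that $p=q$ and $i=2$. Applying $\rho_2$ $m$ times takes $(s,-m-1,m)$ to $(s,-1,0)\in O_0\cup O_1$, and we conclude in the same way. ∎

We are now in a position to prove Theorem 4.1.

*Proof of Theorem 4.1.* Apply Lemma 4.2 to $E=(P_1,P_2,P_3)$. The $E$-coordinates are obtained from the usual ones by doubling the $k$-th coordinate. We obtain a collection of maximal cones of $\Sigma(A_k(L,\alpha))$ which does not depend on $K$, $L$ or $\alpha$. By Lemma 4.3, the union of this collection is dense. The interior of any maximal cone therefore meets a cone in the collection. By Theorem 2.1(c), the two cones are equal. ∎

## 5. The partial order

### 5.1. The order detects whether $\alpha$ generates $L$

In this subsection $A:=A_1(L,\alpha)$ for an admissible pair $(L,\alpha)$.

**Theorem 5.1.** *There are two-term silting complexes $M$ and $N_m$ $(m\ge2)$ over $A$ whose indecomposable summands have the $g$-vectors*
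$$\begin{aligned}
M&:\quad(-1,1,0),\ \ (-3,4,0),\ \ (-2,2,1),\\
N_m&:\quad(0,-m,m+1),\ \ (0,-m-1,m+2),\ \ (-1,-4m,4m+4),
\end{aligned}$$
*and which have the following properties.*

(a) *The Hasse quiver has a path from $M$ to $A[1]$ and a path from $A$ to $N_m$.*

(b) *We have $M\ge N_m$ if and only if $K[\alpha]=L$.*

*Proof.* Let $E=(P_1,P_2,P_3)$. Its weights are $(2,1,1)$.

(i) We construct $M$. Let $X$ be the complex $P_1\xrightarrow{1}P_2$ in degrees $-1$ and $0$. Then $\rho_1E=(X[-1],P_1,P_3)$. Applying $\rho_1$ and then $\rho_2$, and shifting, we obtain from Proposition 3.3(b) triangles
$$P_1\to X'\to X^4\to P_1[1],\qquad P_3\to X''\to X^2\to P_3[1]\tag{5.1}$$
such that
$$(\rho_1^2E)[1]=(X',X,P_3[1]),\qquad(\rho_2\rho_1^2E)[1]=(X',X'',X).$$
By (5.1), the complexes $X'$ and $X''$ are two-term, and $M:=X\oplus X'\oplus X''$ has the stated $g$-vectors. The chain
$$M>(\rho_1^2E)[1]>(\rho_1E)[1]>A[1]$$
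is a path in the Hasse quiver.

(ii) We construct $N_m$. The algebra $\operatorname{End}(P_2\oplus P_3)$ is the Kronecker algebra, with arrows $1,\alpha\in V$. Its indecomposable preprojective modules correspond to $Y_{-1}:=P_2$ and to the two-term complexes
$$Y_m:=\big(P_2^{\,m}\to P_3^{\,m+1}\big)\qquad(m\ge0).$$
Here the $l$-th column of the differential has entry $\alpha$ in row $l$, entry $-1$ in row $l+1$, and zeros elsewhere. The almost split sequences give triangles
$$Y_{m-1}\to Y_m^2\to Y_{m+1}\to Y_{m-1}[1],\tag{5.2}$$
in which the first morphism is a minimal left $(\operatorname{add}Y_m)$-approximation. Hence $\lambda_2^{m+1}E=(P_1,Y_m,Y_{m+1})$.

Applying $\lambda_1$, we obtain a standard triple $(Y_m,Y'_m,Y_{m+1})$ and a triangle
$$P_1\to Y_m^4\to Y'_m\to P_1[1].\tag{5.3}$$
Thus $Y'_m$ is two-term, and $N_m:=Y_m\oplus Y_{m+1}\oplus Y'_m$ has the stated $g$-vectors. The chain
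$$A>\lambda_2E>\dots>\lambda_2^{m+1}E>N_m$$
is a path in the Hasse quiver. This proves (a).

(iii) We claim that $M\ge N_m$ if and only if $\operatorname{Hom}(X,Y_m[1])=0$. The condition is clearly necessary. Assume that it holds. For every two-term complex $T$ we have $\operatorname{Hom}(X,T[2])=0$ and $\operatorname{Hom}(A,T[1])=0$. So (5.2) and (5.3) give $\operatorname{Hom}(X,N_m[1])=0$, and then (5.1) gives $\operatorname{Hom}(M,N_m[1])=0$. This proves the claim.

(iv) The space $\operatorname{Hom}(X,Y_m[1])$ is the cokernel of the map
$$\operatorname{Hom}(P_2,H^0Y_m)\to\operatorname{Hom}(P_1,H^0Y_m)$$
induced by the differential of $X$. The target is the cokernel of the map $L^m\to L^{m+1}$ given by the differential of $Y_m$. It is identified with $L$ by
$$(l_0,\dots,l_m)\mapsto l_0+\alpha l_1+\dots+\alpha^ml_m.$$
The source is a quotient of $\operatorname{Hom}(P_2,P_3^{\,m+1})=V^{m+1}$. Its image in $L$ is
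$$V+\alpha V+\dots+\alpha^mV=\operatorname{span}_K\{1,\alpha,\dots,\alpha^{m+1}\}.$$
Since $m\ge2$ and $\dim_KL=4$, this span is $K[\alpha]$. Therefore
$$\operatorname{Hom}(X,Y_m[1])\cong L/K[\alpha],$$
and (b) follows from (iii). ∎

Theorems 4.1 and 5.1 already disprove Conjecture 1.1. Indeed, the cones of $M$ and $N_m$ are the same for $\Lambda_1$ and $\Lambda_2$, while $M\ge N_m$ holds over $\Lambda_1$ and fails over $\Lambda_2$.

If $K$ has a field extension $L$ of degree four with a quadratic subfield, Example 3.2(b) gives a counterexample of global dimension at most two. One takes for $\alpha$ first a generator of $L$, assuming it has one, and then a generator of the subfield. This applies to $\mathbb Q$ and to all finite fields.

### 5.2. The posets are not isomorphic

Let $\mathcal C$ be the set of maximal cones of $\Sigma(\Lambda_1)=\Sigma(\Lambda_2)$. For $j=1,2$ let $R_j\subset\mathcal C\times\mathcal C$ be the partial order defined by $\Lambda_j$.

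**Theorem 5.2.** *The following statements hold.*

(a) *We have $R_2\subset R_1$, and $R_1\setminus R_2$ is infinite.*

(b) *The algebras $\Lambda_1$ and $\Lambda_2$ have non-isomorphic posets of support $\tau$-tilting modules and non-isomorphic lattices of torsion classes.*

*Proof.* (a) The second assertion follows from Theorem 5.1. For the first, consider the $K[s]$-algebra $\widetilde\Lambda$ given by the matrix $A_1$, with $K$, $L$ and $\alpha$ replaced by $K[s]$, $K[s][x]/(x^4)$ and $x^2+sx$. It is free over $K[s]$, and its fibre at $s=0$ is $\Lambda_2$. Over $F:=K(s)$, the substitution $x\mapsto x^2+sx$ is an automorphism of $F[x]/(x^4)$. Hence the generic fibre of $\widetilde\Lambda$ is isomorphic to $\Lambda_1\otimes_KF$, compatibly with the idempotents.

Let $T\ge U$ be two-term silting complexes over $\Lambda_2$. Lift their differentials to obtain two-term complexes $\widetilde T$ and $\widetilde U$ of projective $\widetilde\Lambda$-modules. The modules
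$$\operatorname{Hom}(\widetilde T,\widetilde T[1]),\qquad\operatorname{Hom}(\widetilde U,\widetilde U[1]),\qquad\operatorname{Hom}(\widetilde T,\widetilde U[1])$$
are cokernels of matrices over $K[s]$. These matrices are surjective at $s=0$, so they are surjective over $F$.

Let $T_1$ and $U_1$ be the two-term silting complexes over $\Lambda_1$ with the same cones as $T$ and $U$. Then $T_1\otimes_KF$ and $\widetilde T\otimes_{K[s]}F$ are presilting and have the same class. By Theorem 2.1(b) they are isomorphic, and the same holds for $U_1$ and $\widetilde U$. Thus $\operatorname{Hom}(T_1,U_1[1])\otimes_KF=0$, that is, $T_1\ge U_1$.

(b) Let $\mathcal C'\subset\mathcal C$ consist of the vertices connected to the greatest or the least element in the underlying graph of the common Hasse quiver. By Theorem 5.1(a), $\mathcal C'$ contains $M$ and $N:=N_2$. Let $R'_j$ be the restriction of $R_j$ to $\mathcal C'$.

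By Theorem 2.1(d) and (e), an isomorphism of either kind restricts to a bijection $\varphi\colon\mathcal C'\to\mathcal C'$ with $\varphi(R'_2)=R'_1$. This bijection is an automorphism of the Hasse quiver on $\mathcal C'$, and it fixes the greatest and the least element. The graph is 3-regular, so $\varphi$ permutes each of the finite balls centred at these two vertices. Hence there is $l\ge1$ such that $\varphi^l$ fixes both $M$ and $N$.

By (a) we have $\varphi(R'_2)\supset R'_2$, and therefore
$$\varphi^l(R'_2)\supset\dots\supset\varphi(R'_2)=R'_1\ni(M,N).$$
Applying $\varphi^{-l}$ gives $(M,N)\in R'_2$. This contradicts Theorem 5.1(b). ∎

### 5.3. The additional wall

A module $Z$ is *$\theta$-semistable* if $\langle\theta,Z\rangle=0$ and $\langle\theta,Z'\rangle\le0$ for all submodules $Z'$ of $Z$. The *wall* of a non-zero module $Z$ is the set of all $\theta$ for which $Z$ is $\theta$-semistable. Put
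$$H:=\{g\in\mathbb R^3\mid 2g_1+g_2+g_3=0\}.$$

**Theorem 5.3.** *There is a non-empty open subset $\Omega$ of $H$ which is contained in the wall of a $\Lambda_2$-module, and which meets the union of the walls of all non-zero $\Lambda_1$-modules in a subset of a countable union of lines.*

*Proof.* Let $N:=N_2$, and let $\Omega$ be the set of all $g\in H\cap(C(M)^\circ+C(N)^\circ)$ with $g_1<0<g_3$. It is open in $H$. It contains $(-7,-6,20)$, which is the sum of the six $g$-vectors of $M$ and $N$.

Over $\Lambda_2$, the cokernel $W$ of $\alpha\colon P_2\to P_3$ is uniserial. Its non-zero submodules have dimension vectors $(1,0,0)$, $(2,0,0)$, $(2,1,0)$ and $(2,1,1)$. Hence the wall of $W$ is $\{g\in H\mid g_1\le0\le g_3\}$, which contains $\Omega$.

Now let $\theta=\mu+\nu\in\Omega$ with $\mu\in C(M)^\circ$ and $\nu\in C(N)^\circ$. Suppose that $Z\ne0$ is a $\theta$-semistable $\Lambda_1$-module whose dimension vector is a multiple of $(2,1,1)$. The form $2g_1+g_2+g_3$ is positive on the three $g$-vectors of $N$, so $\langle\nu,Z\rangle>0$. By (2.3), $Z\notin\mathcal F_N$, so $Z$ has a non-zero submodule $Z'\in\mathcal T_N$. Since $M\ge N$ over $\Lambda_1$, we also have $Z'\in\mathcal T_M$. Then $\langle\theta,Z'\rangle>0$ by (2.3), a contradiction.

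Thus every wall of $\Lambda_1$ which meets $\Omega$ lies in a rational plane different from $H$. ∎

## 6. Cases in which the cones determine the order

We finish by showing that the counterexample is sharp in two respects.

**Theorem 6.1.** *Let $A$ be a finite dimensional algebra, and let $T$ and $U$ be two-term silting complexes.*

(a) *Suppose that $A$ has at most two simple modules. Then $T\ge U$ if and only if there are $\theta\in C(T)^\circ$ and $\eta\in C(U)^\circ$ with $\theta_i\ge\eta_i$ for all $i$.*

(b) *Suppose that $A=T_0\to T_1\to\dots\to T_l=T$ is a path in the Hasse quiver. Let $H_j$ be the hyperplane spanned by $C(T_{j-1})\cap C(T_j)$. Then $T\ge U$ if and only if, for each $j$, the sets $C(U)^\circ$ and $C(T_j)^\circ$ lie on the same side of $H_j$. The dual statement holds for a path from $U$ to $A[1]$.*

*Proof.* (a) If such $\theta$ and $\eta$ exist, then $\mathcal T_U\cap\mathcal F_T=0$ by (2.3). So $T\ge U$ by (2.2).

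Conversely, let $T>U$, and take $\theta\in C(T)^\circ$ and $\eta\in C(U)^\circ$. Every simple module is torsion or torsion-free. By (2.3), all coordinates of $\theta$ and $\eta$ are therefore non-zero, and $\eta_i>0$ implies $\theta_i>0$.

If the sign patterns of $\theta$ and $\eta$ differ, then at most one coordinate has the same sign in both. Rescaling $\theta$, we achieve $\theta_i\ge\eta_i$ for all $i$. If the sign patterns agree, rescale so that $\theta_1=\eta_1$. Then $\theta$ and $\eta$ are comparable coordinatewise. Were $\eta_i\ge\theta_i$ for all $i$, the first paragraph would give $U\ge T$, which is impossible. Hence $\theta_i\ge\eta_i$ for all $i$.

(b) Since $A\ge U$, and since $T\ge U$ implies $T_j\ge U$ for all $j$, it suffices to prove the following. If $T_{j-1}\ge U$, then $T_j\ge U$ holds exactly when $C(U)^\circ$ and $C(T_j)^\circ$ lie on the same side of $H_j$.

By (2.2), $\mathcal T_{T_{j-1}}\cap\mathcal F_{T_j}$ contains non-zero modules. For any such module $Z$, the form $\langle-,Z\rangle$ is positive on $C(T_{j-1})^\circ$ and negative on $C(T_j)^\circ$. So its kernel is $H_j$.

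If $T_j\ge U$, then $Z\in\mathcal F_U$, and the form is negative on $C(U)^\circ$. If $T_j\not\ge U$, then by (2.2) we can choose $Z$ in $\mathcal T_U\cap\mathcal F_{T_j}\subset\mathcal T_{T_{j-1}}\cap\mathcal F_{T_j}$, and the form is positive on $C(U)^\circ$. This proves the assertion. The dual statement is proved in the same way. ∎

Theorem 5.1(a) provides a path from $M$ to $A[1]$ and a path from $A$ to $N_m$. So the roles of $T$ and $U$ in the hypothesis of Theorem 6.1(b) cannot be interchanged.
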